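\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{myproof}{\noindent{\it Proof:\/}}{\hspace*{1em}\hfill$\Box$\vskip 0.1in}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\TIERS}{\textsf{TIERS}}
\newcommand{\HOLD}{\textsf{HOLD}}
\newcommand{\LATE}{\textsf{LATE}}
\newcommand{\EQUI}{\textsf{EQUI}}

\title{Optimal Strongly Local Policies for Scheduling Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selfish jobs choose among $m$ unrelated machines, and each machine schedules the jobs it receives according to a fixed policy. The policy is \emph{strongly local} if it sees only their processing times on that machine. Cohen, D\"urr and Nguyen showed that the non-clairvoyant policy \EQUI{} induces a potential game with price of anarchy $\Theta(m)$ for the makespan. They asked whether some strongly local policy achieves a polylogarithmic bound.

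We answer this question with the optimal bound. We give a deterministic, anonymous, strongly local policy, using preemption and idle time, that induces a potential game with price of anarchy $O(\log m/\log\log m)$ and constant price of stability. The best previous bound with guaranteed equilibria was $O(\log m)$, even for \emph{local} policies, which also see the processing times of their jobs on the other machines. We prove a matching lower bound for all local policies, without the symmetry and independence assumptions of earlier work.

We then turn to non-clairvoyant policies. If a machine may hold back the result of a finished job, we obtain a potential game with price of anarchy $O(\log m)$. If it may not, every deterministic anonymous non-clairvoyant policy has price of anarchy at least $m$.
\end{abstract}

\section{Introduction}

When the users of a distributed system pick their own servers, the outcome can be much worse than what a central scheduler would produce. The \emph{price of anarchy}~\cite{KP} measures this loss. A designer who cannot dictate the users' choices can still decide how each server treats the work it receives. Such a set of rules is a \emph{coordination mechanism}~\cite{CKN}, and a basic question is how much a server must know for the rules to be effective.

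On unrelated machines, the known mechanisms with sublinear price of anarchy penalize a job for running on a machine where it is much slower than on its best one. To do so, a machine needs processing times that it never observes and cannot check. Cohen, D\"urr and Nguyen~\cite{CDN} asked whether this information is needed. We show that it is not.

\subsection{Preliminaries}

\paragraph{Scheduling}
There are $n$ jobs and $m\ge2$ unrelated machines. Job $i$ has processing time, or \emph{length}, $p_{i,j}\in(0,\infty]$ on machine $j$. It may use only machines on which its length is finite, and it has at least one of these. The \emph{load} of a machine is the total length of its jobs. We write $\OPT$ for the least possible maximum load, and fix an assignment $o$ that attains it. We abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ by $S+i$ and $S-i$.

\paragraph{Scheduling game}
In a \emph{strategy profile} $\sigma$, job $i$ selects machine $\sigma(i)$, and $S_j$ denotes the set of jobs on machine $j$. The \emph{cost} of a job is its completion time, in expectation if the policy is randomized. A \emph{better response move} is a change of machine that strictly lowers the cost of the moving job. A profile without such a move is a (pure) \emph{Nash equilibrium}. As in~\cite{CDN}, we speak of a \emph{potential game} if every sequence of better response moves is finite.

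The \emph{makespan} is the largest completion time. It includes any delay introduced by the policy, so our upper bounds apply also to the largest load. The \emph{price of anarchy} (PoA) is the supremum, over all instances, of the makespan of the worst equilibrium divided by $\OPT$. The \emph{price of stability} (PoS) uses the best equilibrium instead.

\paragraph{Policies}
The policy of machine $j$ is \emph{local} if it depends only on the jobs in $S_j$, including their identities (IDs) and their lengths on all machines. It is \emph{strongly local} if the only lengths it uses are those on $j$, and \emph{anonymous} if it ignores IDs. As in~\cite{Car,CF}, a policy may preempt jobs, run them in parallel, leave the machine idle, and use $m$ as a parameter.

A policy is \emph{non-clairvoyant} if it learns the length of a job only by executing the job to its end. It uses \emph{holding} if it may keep the result of an executed job and release it later. The completion time is then the time of release.

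Our policies have two integer parameters. Let $d=\lceil4\log_2(4m)\rceil$, and let $K$ be the least integer with $K\ge12$ and $K\ln(K/8)\ge3d$. Since $(5/6)^4<1/2$, we have
\begin{equation}\label{eq:param}
4m\,(5/6)^d<1,\qquad (1+3/K)^d\le K/8,\qquad K=O\!\left(\frac{\log m}{\log\log m}\right).
\end{equation}

We first define the strongly local policy \TIERS. Fix a machine with job set $S$. Write $p_i$ for the length of $i$ on this machine, and $p(A)=\sum_{i\in A}p_i$. For $r\in\mathbb Z$, a job $i$ is \emph{$r$-eligible} if $r$ is odd or $p_i\le2^r/K$. Put
\[
V_r(A)=2^{|A|}\left(1-\Bigl(\frac{p(A)}{2^r}\Bigr)^{d}\right),\qquad
Z_r(S)=\max\{V_r(A): A\subseteq S,\ \text{all jobs of $A$ are $r$-eligible}\}.
\]
A set attaining the maximum is \emph{$r$-optimal}. For $i\in S$ let
\[
\delta_r(i,S)=2-\frac{Z_r(S)}{Z_r(S-i)}.
\]
The \emph{level} of $i$ is the least $r$ with $\delta_r(i,S)<1$. Under \TIERS, a job $i$ of level $r$ completes at time
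\begin{equation}\label{eq:tiers}
c(i,S)=2^r\bigl(1+\delta_r(i,S)\bigr).
\end{equation}
Section~\ref{sec:ex-tiers} shows that levels exist and that these times are feasible.

We also consider two non-clairvoyant policies with holding. The policy \HOLD{} executes the jobs one after the other, by increasing ID and without pause. If the execution of $i$ ends at time $y_i\in(2^{r-1},2^r]$, its result is released at time
\begin{equation}\label{eq:hold}
2^r\left(1+\Bigl(\frac{y_i}{2^r}\Bigr)^d-\Bigl(\frac{y_i-p_i}{2^r}\Bigr)^d\right)\in(2^r,2^{r+1}].
\end{equation}
The policy \LATE{} first executes all its jobs, and so learns their lengths. It then releases job $i$ at time $\max\{p(S),\,5c(i,S)\}$.

\paragraph{Example}
Suppose that $S$ and $S-i$ are both $r$-optimal subsets of themselves. With $x=p(S)/2^r$ and $q=p_i/2^r$,
\[
\delta_r(i,S)=2\,\frac{x^d-(x-q)^d}{1-(x-q)^d}\ \approx\ q\cdot\frac{2d\,x^{d-1}}{1-x^d}\qquad\text{for small }q.
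\]
Among the machines that offer it level $r$, a job therefore minimizes roughly its own length times a price that rises steeply with the load. The main term $2^r$ of its cost is exactly the same on all these machines. Hence even a very short job cares about where it runs efficiently, although no machine can tell whether it does.

\subsection{Previous and related work}

Immorlica, Li, Mirrokni and Schulz~\cite{ILMS} began the study of coordination mechanisms on unrelated machines. They showed that the shortest-first policy \textsf{SPT} has PoA $O(m)$. Azar, Jain and Mirrokni~\cite{AJM} proved a lower bound of $\Omega(m)$ for non-preemptive strongly local policies that satisfy independence of irrelevant alternatives (IIA). They also gave the first local policies with polylogarithmic PoA.

Cohen, D\"urr and Nguyen~\cite{CDN} analyzed \EQUI, which shares a machine equally among its unfinished jobs. They proved that it induces a potential game, with PoA between $(m+1)/4$ and $2m$. They asked whether preemption or randomization allows a strongly local policy with polylogarithmic PoA, and whether a truthful strongly local policy can have PoA $o(m)$. We know of no earlier strongly local policy with PoA $o(m)$.

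For local policies, Caragiannis~\cite{Car} obtained a potential game with PoA $O(\log m)$ using IDs (\textsf{ACOORD}; see also~\cite{CDN2}). His anonymous policy \textsf{BCOORD} has PoA $O(\log m/\log\log m)$, but its dynamic can cycle, and the existence of equilibria was left open. Caragiannis and Fanelli~\cite{CF} gave the anonymous policy \textsf{DCOORD}, which induces a potential game with PoA $O(\log m)$ and constant PoS. Abed and Huang~\cite{AH} proved a lower bound of $\Omega(\log m/\log\log m)$ for deterministic mechanisms that are symmetric and satisfy IIA, and for randomized ones that are symmetric and unbiased. Table~\ref{tab} compares the policies.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|c|c|l|}
\hline
policy & information & anonymous & potential & PoA\\ \hline
\textsf{SPT} \cite{ILMS,AJM} & strongly local & no & yes & $\Theta(m)$\\
\EQUI{} \cite{CDN} & non-clairvoyant & yes & yes & $\Theta(m)$\\
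\textsf{ACOORD} \cite{Car} & local & no & yes & $\Theta(\log m)$\\
\textsf{BCOORD} \cite{Car} & local & yes & no & $\Theta(\log m/\log\log m)$\\
\textsf{DCOORD} \cite{CF} & local & yes & yes & $O(\log m)$\\ \hline
\TIERS & strongly local & yes & yes & $\Theta(\log m/\log\log m)$\\
\HOLD & non-clairvoyant, holding & no & yes & $O(\log m)$\\
\LATE & non-clairvoyant, holding & yes & ? & $\Theta(\log m/\log\log m)$\\ \hline
\end{tabular}
\caption{Policies for unrelated machines. The last three rows are new.}\label{tab}
\end{table}

Several of our tools are borrowed. Charging a player its marginal effect on a common objective is the standard route to a potential~\cite{MS}, and is used in~\cite{Car,CF}. Powers of the load with exponent $\Theta(\log m)$, and the convexity estimates that go with them, come from online load balancing~\cite{AAG} and from~\cite{Car}. \HOLD{} takes its use of IDs from \textsf{ACOORD}, and between consecutive powers of two it imitates the greedy rule of~\cite{AAG}. Our lower bounds descend from the layered instances of~\cite{AART,GLMM,AH} and the chain instances of~\cite{AJM,CDN}.

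\subsection{Our contribution}

Our main result is that the best possible PoA is $\Theta(\log m/\log\log m)$ for local and strongly local policies alike, and that it is attained by a potential game.

In Section~\ref{sec:existence} we show that the better-response dynamic converges under \TIERS{} and under \HOLD. We also show that \TIERS{} is truthful in the following sense: a job may overstate its length, as in~\cite{ABP}, and is then treated as a job of the declared length, but it never gains by doing so.

In Section~\ref{sec:inefficiency} we prove that \TIERS{} has PoA $O(\log m/\log\log m)$ and constant PoS. This answers both questions of~\cite{CDN} quoted above. It also improves the PoA bound of \textsf{DCOORD} while using less information. The matching lower bound assumes only locality. Finally, we show that holding lets non-clairvoyant policies improve exponentially on \EQUI. Some departure from the class containing \EQUI{} is necessary: deterministic anonymous non-clairvoyant policies without holding have PoA at least $m$.

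\section{Existence of Nash equilibrium}\label{sec:existence}

\noindent\textbf{Summary of results on the existence of Nash equilibrium:}
{\it
\begin{enumerate}
\item \TIERS{} is feasible and truthful, and induces a potential game.
\item \HOLD{} induces a potential game, and $n$ rounds of best responses reach an equilibrium.
\end{enumerate}}

\subsection{The \TIERS{} policy}\label{sec:ex-tiers}

Fix a machine and order its job set $S$ by non-decreasing length. Since $V_r(\emptyset)=1$, we have $Z_r\ge1$, and every $r$-optimal set has total length less than $2^r$. The $r$-eligible jobs form a prefix of the order. Replacing an $r$-optimal set by the prefix of the same cardinality preserves eligibility and does not increase the length. Hence for each $r$ we can fix an $r$-optimal prefix $P_r$. The set $B_r=\bigcup_{s\le r}P_s$ equals one of the prefixes $P_s$ with $s\le r$, so
\begin{equation}\label{eq:prefix}
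p(B_r)<2^r.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $i\in S$ and $r\in\mathbb Z$.
\begin{enumerate}
\item[(a)] We have $0<\delta_r(i,S)\le1$. Moreover, $\delta_r(i,S)<1$ if and only if $i$ belongs to every $r$-optimal set.
\item[(b)] The level of $i$ is well defined.
\item[(c)] The jobs of level at most $r$ have total length less than $2^r$.
\end{enumerate}
\end{lemma}
\begin{myproof}
(a) Clearly $Z_r(S-i)\le Z_r(S)$, with equality exactly when some $r$-optimal set avoids $i$. If an $r$-optimal set $A$ contains $i$, then $Z_r(S-i)\ge V_r(A-i)>Z_r(S)/2$.

(b) If $2^r\le p_i$, no $r$-optimal set contains $i$. If $2^r\ge K\,p(S)$, all jobs are eligible and $V_r(S)>2^{|S|-1}$, so $S$ is the only $r$-optimal set.

(c) By (a), a job of level $s\le r$ lies in $P_s\subseteq B_r$. Now apply (\ref{eq:prefix}).
\end{myproof}

The cost of a job of level $r$ thus lies in the open interval $(2^r,2^{r+1})$. It follows that
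\begin{equation}\label{eq:min}
c(i,S)=\min\bigl\{2^r(1+\delta_r(i,S)) : \delta_r(i,S)<1\bigr\}.
\end{equation}
The costs can be computed in polynomial time, because only prefixes and the range of $r$ found in (b) need to be examined.

\begin{proposition}
The completion times (\ref{eq:tiers}) are realized by a preemptive schedule. The cost of a job is a non-decreasing function of its own length.
\end{proposition}
\begin{myproof}
Let $t\in(2^r,2^{r+1}]$. The jobs of cost at most $t$ have level at most $r$, so their total length is strictly less than $t$. Reserve for each job a short final piece ending at its prescribed time, where jobs with equal times share the machine. Execute the remaining work in order of prescribed times. The inequalities are strict, so everything fits if the final pieces are short enough.

Increasing $p_i$ leaves $Z_r(S-i)$ unchanged and cannot increase $Z_r(S)$. So no $\delta_r(i,S)$ decreases, and by (\ref{eq:min}) neither does the cost.
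\end{myproof}

For a profile $\sigma$, define
\[
\Phi_r(\sigma)=\prod_{j=1}^m Z_r(S_j),\qquad \Phi(\sigma)=\bigl(\Phi_r(\sigma)\bigr)_{r\in\mathbb Z},
\]
where $Z_r(S_j)$ is computed with the lengths on machine $j$. For $2^r\le\min_{i,j}p_{i,j}$ we have $\Phi_r(\sigma)=1$ for every $\sigma$. We can therefore order the vectors $\Phi(\sigma)$ lexicographically, by the least index at which they differ.

\begin{theorem}\label{thm:potential}
Under \TIERS, every better response move increases $\Phi$ lexicographically. Hence the game is a potential game.
\end{theorem}
\begin{myproof}
Let job $i$ lower its cost by moving from machine $a$ to machine $b$. Put $\delta_r=\delta_r(i,S_a)$ and $\delta'_r=\delta_r(i,S_b+i)$. The move multiplies $\Phi_r$ by
\[
\frac{Z_r(S_a-i)}{Z_r(S_a)}\cdot\frac{Z_r(S_b+i)}{Z_r(S_b)}=\frac{2-\delta'_r}{2-\delta_r}.
\]
Let $s$ be the new level of $i$. The old level is at least $s$, so $\delta_r=\delta'_r=1$ for all $r<s$. If the old level is $s$, then $\delta'_s<\delta_s$ because the cost drops. If it is larger, then $\delta'_s<1=\delta_s$. In both cases $\Phi_s$ increases and the earlier coordinates are unchanged. There are finitely many profiles, so the dynamic stops.
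\end{myproof}

\subsection{The \HOLD{} policy}

Number the jobs by increasing ID. The argument here is the one used for \textsf{ACOORD} in~\cite{Car}.

\begin{proposition}
The game under \HOLD{} is a potential game. If each job plays a best response at least once per round, an equilibrium is reached within $n$ rounds.
\end{proposition}
\begin{myproof}
The cost of job $i$ on any machine depends only on its own length and on the choices of jobs $1,\dots,i-1$. A better response move therefore decreases the vector of costs lexicographically. By induction, jobs $1,\dots,i$ have no better response move after round $i$.
\end{myproof}

\section{Inefficiency of Equilibria}\label{sec:inefficiency}

\noindent\textbf{Summary of results on the price of anarchy:}
{\it
\begin{enumerate}
\item \TIERS{} has PoA at most $8K=O(\log m/\log\log m)$ and PoS at most $24$.
\item Every local mechanism has PoA at least $(\frac12-o(1))\ln m/\ln\ln m$.
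\item \HOLD{} has PoA at most $20d=O(\log m)$, and \LATE{} has PoA at most $40K$.
\item Every deterministic anonymous non-clairvoyant mechanism without holding has PoA at least $m$.
\end{enumerate}}

\subsection{The \TIERS{} policy}

The even levels control the worst equilibrium, and the odd levels control the best one. We begin with estimates on a single machine.

Fix $r$, a job set $S$, and an $r$-optimal set $A\subseteq S$. Write $q_i=p_i/2^r$, $x=p(A)/2^r<1$ and $w=1/(1-x^d)$. Define the \emph{share} $u_i$ of a job $i\in S$ and the \emph{price function} $g$ of the machine by
\[
u_i=\begin{cases}w\bigl(x^d-(x-q_i)^d\bigr)&\text{if } i\in A,\\ 1&\text{if } i\in S\setminus A,\end{cases}
\qquad\quad g(q)=2w\bigl((x+q)^d-x^d\bigr).
\]

\begin{lemma}\label{lem:share}
The following inequalities hold.
\begin{enumerate}
\item[(a)] If $i\in S$, then $u_i\le\delta_r(i,S)$.
\item[(b)] If $i\notin S$ is $r$-eligible, then $\delta_r(i,S+i)\le g(q_i)$.
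\item[(c)] If $i\in S$ is $r$-eligible, then $u_i\le g(q_i)$.
\end{enumerate}
\end{lemma}
\begin{myproof}
Suppose first that $i\in A$. Then $V_r(A-i)=Z_r(S)(1+u_i)/2$. Optimality of $A$ gives $u_i\le1$, and so
\[
\delta_r(i,S)\ge2-\frac{2}{1+u_i}=\frac{2u_i}{1+u_i}\ge u_i .
\]
This is (a), and (c) follows from the convexity of $z\mapsto z^d$.

Now suppose that $i\notin A$. If $i\in S$, then $\delta_r(i,S)=1$, which gives (a). Also $V_r(A+i)=Z_r(S)\,(2-g(q_i))$. For an eligible $i\notin S$ this value is at most $Z_r(S+i)$, which is (b). For an eligible $i\in S$ it is at most $Z_r(S)$, so $g(q_i)\ge1$, which is (c).
\end{myproof}

The next lemma is the core of the analysis. The factor $w$ can be arbitrarily large. However, it multiplies both the prices a machine asks and the shares of its own jobs, and on a heavily loaded machine the shares cover the prices.

\begin{lemma}\label{lem:key}
Let $r$ be even with $2^r\ge K\cdot\OPT$. Let $\sigma$ be a profile in which no job $i$ of level at least $r$ can lower its \TIERS{} cost by moving to $o(i)$. Then every job has level at most $r$.
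\end{lemma}
\begin{myproof}
Suppose that job $i_0$ has level greater than $r$. Choose an $r$-optimal set $A_j\subseteq S_j$ on each machine. By Lemma~\ref{lem:basic}(a) we can do so with $i_0\notin A_{\sigma(i_0)}$. Let $x_j$, $w_j$, $g_j$ and the shares $u_i$ refer to these sets, and put $q_{i,j}=p_{i,j}/2^r$. Let $H$ be the set of jobs of level at least $r$. Then $i_0\in H$ and $u_{i_0}=1$.

Consider $i\in H$ and $j=o(i)$. We claim that $u_i\le g_j(q_{i,j})$. The job is $r$-eligible on $j$ because $p_{i,j}\le\OPT$. If $\sigma(i)=j$, the claim is Lemma~\ref{lem:share}(c). Otherwise, let $\delta=\delta_r(i,S_{\sigma(i)})$ and $\delta'=\delta_r(i,S_j+i)$. Since $i\in H$, its present cost is at least $2^r(1+\delta)$. If $\delta'<\delta$, then $\delta'<1$, and by (\ref{eq:min}) its cost on $j$ would be at most $2^r(1+\delta')$, contrary to the hypothesis. So $u_i\le\delta\le\delta'\le g_j(q_{i,j})$ by Lemma~\ref{lem:share}(a,b).

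Each $g_j$ is increasing and convex with $g_j(0)=0$, and hence superadditive. Moreover $\sum_{i:o(i)=j}q_{i,j}\le1/K$. Summing the claim over $H$ gives
\begin{equation}\label{eq:sum}
\sum_{i\in H}u_i\le\sum_{j=1}^m g_j(1/K).
\end{equation}
We bound the terms on the right in two cases.

\begin{enumerate}
\item Case $x_j<3/4$. Then $w_j\le2$ and $x_j+1/K\le5/6$. By (\ref{eq:param}),
\[
g_j(1/K)\le4\,(5/6)^d<1/m.
\]

\item Case $x_j\ge3/4$. By Lemma~\ref{lem:basic}(c), the jobs of $S_j\setminus H$ have total length less than $2^{r-1}$. Hence $\sum_{i\in A_j\cap H}q_{i,j}\ge1/4$. As $r$ is even, each job of $A_j$ has $q_{i,j}\le1/K$, so its share is at least $w_j\,d\,q_{i,j}(x_j-1/K)^{d-1}$. Therefore
\[
\sum_{i\in A_j\cap H}u_i\ge\frac{w_jd}{4}\Bigl(x_j-\frac1K\Bigr)^{d-1}.
\]
Since $x_j-1/K\ge2/3$, we have $x_j+1/K\le(1+3/K)(x_j-1/K)$. By (\ref{eq:param}),
\[
g_j(1/K)\le\frac{2w_jd}{K}\Bigl(x_j+\frac1K\Bigr)^{d-1}
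\le\frac{w_jd}{4}\Bigl(x_j-\frac1K\Bigr)^{d-1}\le\sum_{i\in A_j\cap H}u_i .
\]
\end{enumerate}
The machines of the first case contribute less than $1=u_{i_0}$ in total. Those of the second case contribute at most $\sum_{i\in H-i_0}u_i$, because $i_0$ lies in no $A_j$. This contradicts (\ref{eq:sum}).
\end{myproof}

\begin{theorem}\label{thm:main}
On unrelated machines, \TIERS{} has price of anarchy at most $8K=O(\log m/\log\log m)$ and price of stability at most $24$.
\end{theorem}
\begin{myproof}
\emph{(Anarchy)}\quad Let $r$ be the least even integer with $2^r\ge K\cdot\OPT$. By Lemma~\ref{lem:key}, every cost in an equilibrium is less than $2^{r+1}<8K\cdot\OPT$.

\emph{(Stability)}\quad Let $\sigma$ maximize $\Phi$ lexicographically. It is an equilibrium by Theorem~\ref{thm:potential}. Let $r$ be the least odd integer with $2^r\ge3\,\OPT$. Define $\sigma'$ by leaving the prefix $B_{r-1}$ of each machine in place and sending every other job $i$ to $o(i)$.

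For $s<r$, each machine keeps its $s$-optimal prefix, so $\Phi_s(\sigma')\ge\Phi_s(\sigma)$. Maximality of $\sigma$ forces equality for all $s<r$, and then $\Phi_r(\sigma)\ge\Phi_r(\sigma')$. By (\ref{eq:prefix}), every load in $\sigma'$ is at most $2^{r-1}+\OPT\le\frac56\,2^r$. All jobs are $r$-eligible, so
\[
\Phi_r(\sigma)\ge\Phi_r(\sigma')\ge2^n\bigl(1-(5/6)^d\bigr)^m\ge2^n\bigl(1-m(5/6)^d\bigr)>2^{n-1}.
\]
If an $r$-optimal set of some machine in $\sigma$ omitted one of its jobs, we would have $\Phi_r(\sigma)\le2^{n-1}$. Hence every job has level at most $r$, and cost less than $2^{r+1}<24\,\OPT$.
\end{myproof}

\subsection{Arbitrary local policies}

We now show that the order of the PoA in Theorem~\ref{thm:main} is optimal. The policies below may be randomized, use IDs, and differ from machine to machine. Since we assume nothing about how costs vary with the job set, the instance is built from the mechanism itself.

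\begin{theorem}\label{thm:lower}
Let $k\ge2$ be an integer and $m\ge(2k)^{2k+2}$. For every local mechanism there is an instance with $\OPT=1$ and a Nash equilibrium in which some machine has load $k$. Hence the PoA is at least $(\frac12-o(1))\ln m/\ln\ln m$.
\end{theorem}
\begin{myproof}
For each pair $e=\{u,v\}$ of machines, create a job $e$ with a fixed ID, length $1$ on $u$ and $v$, and infinite length elsewhere. The instance will consist of some of these jobs.\footnote{If IDs must be consecutive, reserve one more machine and give the unused IDs to very short jobs that can run only there.} A \emph{star at $u$} is a set of jobs that all contain $u$, and its \emph{leaves} are their other endpoints. For a star $S$ at $u$ and $e\in S$, let $c_u(e,S)$ be the cost of $e$ when $u$ receives exactly $S$. This is well defined by locality.

Put $Q=k^{2k}$. We define \emph{$t$-good} stars by induction on $t$. Only the empty stars are $0$-good. For a job $e$ and $v\in e$, let
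\[
a_t(v,e)=\min_{|X|\le Q}\ \max\bigl\{c_v(e,S+e): S\text{ is a $t$-good star at $v$ with $e\notin S$ and no leaf in }X\bigr\},
\]
where $X$ ranges over sets of machines. Let $X_t(v,e)$ attain the minimum. A star $S$ at $u$ is $(t+1)$-good if $|S|\le k$ and
\[
c_u(e,S)\le a_t(v,e)\qquad\text{for every }e=\{u,v\}\in S.
\]
Empty stars are always good, so each maximum is over a nonempty finite set. By induction, every $t$-good star is $(t+1)$-good and $a_t\le a_{t+1}$.

\emph{Step 1: there is a $(2k-1)$-good star with $k$ jobs.}
For a job $e$, compare the values of $a_t$ at its two endpoints for $t=0,\dots,2k-2$. By majority, we can write $e=\{u,v\}$ and find a set $I$ of $k$ indices such that
\begin{equation}\label{eq:orient}
a_t(u,e)\le a_t(v,e)\qquad\text{for all }t\in I.
\end{equation}
There are $\binom m2$ jobs and at most $m\,2^{2k-1}$ pairs $(u,I)$. So one pair $(u,I)$ satisfies (\ref{eq:orient}) for all jobs of a star $E$ at $u$ with
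\[
|E|\ge(m-1)/4^k\ge4k^{2k+2}-1\ge k(2kQ+1).
\]
Draw an arc from $e\in E$ to another job $e'\in E$ if the leaf of $e'$ lies in $X_t(u,e)$ for some $t\in I$. Out-degrees are at most $kQ$. Every subgraph of the underlying graph thus has a vertex of degree at most $2kQ$, and the graph is $(2kQ+1)$-colorable. Let $S^*\subseteq E$ be an independent set of size $k$.

Write $I=\{t_1<\dots<t_k\}$. We show by induction on $s\ge1$ that every $S\subseteq S^*$ of size $s$ is $(t_s+1)$-good. Let $e=\{u,v\}\in S$. The star $S-e$ is empty or $(t_{s-1}+1)$-good, so it is $t_s$-good. By independence it has no leaf in $X_{t_s}(u,e)$. Hence
\[
c_u(e,S)\le a_{t_s}(u,e)\le a_{t_s}(v,e),
\]
as required. In particular, $S^*$ is $(2k-1)$-good.

\emph{Step 2: the equilibrium.}
We grow a tree of machines, in which each machine $v$ at depth $h$ receives a $(2k-1-h)$-good star $S_v$, and the leaves of $S_v$ become its children. The root is the center of $S^*$ and receives $S^*$. Stars at depth $2k-1$ are empty, so the tree never has more than $1+k+\dots+k^{2k-1}\le Q$ machines.

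Suppose that $u$ has received a $(t+1)$-good star $S_u$, that $e=\{u,v\}\in S_u$, and that $v$ has no star yet. Apply the definition of $a_t(v,e)$ with $X$ the set of machines already in the tree. We obtain a $t$-good star $S_v$ at $v$, all of whose leaves are new, such that
\begin{equation}\label{eq:stay}
c_v(e,S_v+e)\ge a_t(v,e)\ge c_u(e,S_u).
\end{equation}

The instance consists of the edges of the finished tree. Placing each job on its child endpoint shows that $\OPT=1$. Placing each job on its parent endpoint gives an equilibrium by (\ref{eq:stay}), and the root has load $k$.
\end{myproof}

\subsection{Non-clairvoyant policies with holding}

\begin{theorem}\label{thm:hold}
On unrelated machines, \HOLD{} has price of anarchy at most $20d=O(\log m)$.
\end{theorem}
\begin{myproof}
The policy commutes with scaling by powers of two. So we may assume that $\varepsilon:=\OPT$ satisfies $1/(10d)<\varepsilon\le1/(5d)$. It suffices to show that in an equilibrium every execution ends by time $3/4$, for then every cost is at most $2<20d\,\varepsilon$.

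Suppose not, and let $i^*$ be the job of least ID with $y_{i^*}>3/4$. Let $z_j$ be the total length of the jobs $i\le i^*$ on machine $j$. Consider a job $i\le i^*$ with $y_i>1/2$, and let $j=o(i)$. On machine $j$ its execution would start by time $\min\{z_j,3/4\}$, and so end by time $1$. By (\ref{eq:hold}) and convexity, its cost there would be at most $2$, and also at most $1+(z_j+p_{i,j})^d-z_j^d$. Its cost in the equilibrium obeys both bounds. The first gives $y_i\le1$, and the second then gives
\[
y_i^d-(y_i-p_{i,\sigma(i)})^d\le(z_j+p_{i,j})^d-z_j^d .
\]
Sum over all these jobs. The left sides telescope on each machine, and the right sides are superadditive in the lengths. We get $\sum_j(z_j^d-2^{-d})\le\sum_j((z_j+\varepsilon)^d-z_j^d)$, that is,
\[
\sum_{j=1}^m\bigl(2z_j^d-(z_j+\varepsilon)^d\bigr)\le m\,2^{-d}.
\]
If $z_j\ge1/2$, then $(z_j+\varepsilon)^d\le\exp(2/5)\,z_j^d\le\frac32z_j^d$, so the $j$-th term is at least $z_j^d/2$. If $z_j<1/2$, it is at least $-(5/8)^d$. Some $z_j$ exceeds $3/4$, so $\frac12(3/4)^d\le2m(5/8)^d$. This says that $1\le4m(5/6)^d$, contradicting (\ref{eq:param}).
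\end{myproof}

The optimal order can also be reached, and without IDs. However, we have not proved that the resulting game always has an equilibrium.

\begin{proposition}
Every Nash equilibrium under \LATE{} has makespan at most $40K\cdot\OPT$.
\end{proposition}
\begin{myproof}
Let $\ell$ be the largest load in the equilibrium, and let $r$ be the least even integer with $2^r\ge\max\{K\cdot\OPT,\ \ell/4\}$. A job $i$ of level at least $r$ has $5c(i,S_{\sigma(i)})>5\cdot2^r\ge\ell+\OPT$. So a move to $o(i)$ that lowered its \TIERS{} cost would also lower its \LATE{} cost. Lemma~\ref{lem:key} therefore applies, and all levels are at most $r$. By Lemma~\ref{lem:basic}(c), $\ell/4<2^{r-2}$, and the minimality of $r$ gives $2^{r-2}<K\cdot\OPT$. Every cost is thus at most $5\cdot2^{r+1}<40K\cdot\OPT$.
\end{myproof}

\subsection{Non-clairvoyant policies without holding}

A deterministic anonymous non-clairvoyant policy cannot tell its unfinished jobs apart. At any time they have all received the same amount of processing, which we call the \emph{service}. The schedule up to time $t$ depends only on the number of jobs and on the lengths of those finished before $t$. Without holding, a job completes as soon as the service reaches its length. Idle time is allowed, and the policy may depend on the machine.

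\begin{theorem}\label{thm:nohold}
Every deterministic anonymous non-clairvoyant mechanism without holding has price of anarchy at least $m$ on unrelated machines. In particular, this holds for \EQUI.
\end{theorem}
\begin{myproof}
Assume that the PoA is finite and fix $\varepsilon\in(0,1)$. Machine $j$ will carry $N_j\ge1$ \emph{residents} and $G_j$ \emph{guests}, with $G_1=0$. Its residents have length $h_j$ and can run nowhere else. Its guests have one alternative, machine $j-1$, where their length is $h_{j-1}$. We will ensure the following.
\begin{enumerate}
\item[(i)] The guests of machine $j$ complete by time $j-1$.
\item[(ii)] For $j<m$, an additional job of length $h_j$ on machine $j$ would complete at time $j$ or later.
\item[(iii)] The residents of machine $m$ complete at time $m$ or later.
\item[(iv)] $N_jh_j\le1+\varepsilon$ for all $j$, and $G_{j+1}\le\varepsilon N_j$ for $j<m$.
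\end{enumerate}
By (i)--(iii), the profile is an equilibrium with makespan at least $m$. By (iv), moving every guest to its alternative gives $\OPT\le(1+\varepsilon)^2$. Letting $\varepsilon\to0$ then proves the theorem. We construct the machines in decreasing order.

\emph{Machine $m$.}\quad Start with $2^s$ jobs of undetermined length, where $s>2m/\varepsilon$, and repeat the following step. Let $N$ be the number of undetermined jobs, and let $x$ be their service at time $m-1$ if they are all very long. If $Nx\le\varepsilon$, stop. Otherwise give half of them length $x$ and make them guests.

This choice does not alter the schedule before the service first reaches $x$, so all guests chosen so far complete by time $m-1$. Each step adds guests of total length more than $\varepsilon/2$. Hence the process stops in fewer than $s$ steps. The remaining $N_m=N$ jobs become residents of length $h_m=x+1/N$. At time $m-1$ they still need one unit of work, and they complete together, which gives (iii).

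\emph{Machine $j$, for $1<j<m$.}\quad Let $x(\nu)$ be the service at time $j-1$ when the machine has $\nu$ very long jobs. Then $x(\nu)\le m/\nu$. Also $x(\nu)>0$, since otherwise $\nu$ arbitrarily short jobs confined to this machine would make the PoA infinite. So $x(\nu+1)<x(\nu)$ for infinitely many $\nu$.

Choose $N_j>G_{j+1}/\varepsilon$, and then such a $\nu\ge mN_j/\varepsilon$. Take $\nu-N_j$ guests of length $x(\nu)$, and put $h_j=x(\nu)+1/N_j$. Properties (i) and (iv) hold. With an additional job, the service at time $j-1$ is $x(\nu+1)<x(\nu)$. The jobs of length $h_j$ then still need more than one unit of work, which gives (ii).

\emph{Machine $1$.}\quad Take $N_1>G_2/\varepsilon$ residents of length $h_1=1/N_1$. Properties (ii) and (iv) are immediate.
\end{myproof}

\section{Conclusion and Open questions}

With preemption and idle time, knowing the lengths of jobs on other machines improves the price of anarchy by at most a constant factor. The optimal order is $\log m/\log\log m$, and a single strongly local policy attains it together with anonymity, truthfulness, convergence and constant price of stability.

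The non-clairvoyant case is not fully settled. \HOLD{} guarantees equilibria, but its bound exceeds the optimum by a factor of order $\log\log m$. \LATE{} has the optimal bound, but no such guarantee. Can one policy have both? Without holding, can IDs or randomization circumvent Theorem~\ref{thm:nohold}?

Our upper bounds concern exact pure equilibria, and rely on jobs responding to small differences in cost. It remains to determine what strongly local policies can guarantee for mixed or approximate equilibria, or without idle time. We also do not know whether an equilibrium under \TIERS{} can be found in polynomial time.

\end{document}
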